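\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm a}}
\newcommand{\hq}{{\hat q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bXp}{\mathbf{X}_{\mathrm{prim}}}
\newcommand{\Hd}{\mathbf{H}_{\delta}(E)}
\newcommand{\fra}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}

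\title[Delta characters of Anderson modules]{Delta characters of Anderson modules:\\ a short proof of non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an abelian Anderson module. Pandit and Saha proved that the primitive delta characters of $E$ embed in $\mathrm{Lie}(E)^*$ with torsion cokernel, and deduced that $\mathbf{H}_\delta(E)$ is a $z$-isocrystal. We give a short, self-contained proof of both statements, valid for every residue field. It rests on one observation: an additive power series on the arithmetic jet spaces is restricted as soon as its Frobenius pullback is. For Drinfeld modules, weak admissibility and the comparison with the Weil polynomial then follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Delta characters were introduced by Buium \cite{Bu1} as arithmetic counterparts of Manin maps. Borger and Saha used them to attach a module with a semilinear operator to a Drinfeld module \cite{BS1} and to an abelian scheme \cite{BS2}. Pandit and Saha \cite{PS1} carried the construction over to abelian Anderson modules.

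The construction does not show that the operator is non-degenerate. Pandit and Saha establish this in \cite{PS2}, by first identifying primitive characters with invariant differentials. They produce characters from the characteristic polynomial of the Frobenius endomorphism of the special fiber, and expand them in a primitive basis supplied by the structure theory of \cite{PS1}. They then compute the determinant of a block companion matrix. The mixed characteristic analogue, over a finite residue field, is due to Gurney, Pandit and Saha \cite{GPS}, and it is the starting point of \cite{Pa,MS}.

In this article we prove the theorems of \cite{PS2} in the opposite order. We show directly that Frobenius is injective on the quotient of formal characters by delta characters. After inverting $\pi$ this quotient has finite dimension, so Frobenius is bijective on it, and the snake lemma gives the rest. The argument needs no Frobenius endomorphism of the special fiber, no primitive bases and no theory of extensions.

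\subsection{Notation and setup}\label{setup}
Let $A$ be the ring of functions regular away from a rational point on a smooth, projective, geometrically connected curve over $\FF_q$. Fix a maximal ideal $\fp$ and an element $z\in\fp\setminus\fp^2$. Put $\hq=\#(A/\fp)$, and let $\hat A$ be the completion at $\fp$. Let $R$ be a complete discrete valuation ring which is an $\hat A$-algebra, with characteristic map $\theta:A\to R$ and uniformizer $\pi=\theta(z)$. Write $K$, $l$ and $v$ for its fraction field, residue field and valuation. Fix an $\hat A$-algebra endomorphism $\phi$ of $R$ lifting the $\hq$-power map of $l$. Since $\phi(\pi)=\pi$, it preserves $v$ and is flat. It is an automorphism exactly when $l$ is perfect.

For an $R$-module $M$ put $M_K=K\otimes_RM$ and $M_\phi=R\otimes_{\phi,R}M$. A $\phi$-semilinear operator on $M$ has a \emph{linearization} $M_\phi\to M$.

Let $(E,\varphi_E)$ be an abelian Anderson $A$-module of dimension $d$ and rank $r$ over $\Spf R$. Thus $E=\hG^d$ as an $\FF_q$-module scheme, each $D\varphi_E(a)-\theta(a)$ is nilpotent, and the motive of $E$ is locally free of rank $r$ over $A\otimes_{\FF_q}R$. We use the last condition only modulo $\pi$. Let $\overline M$ be the space of $\FF_q$-linear polynomials over $l$ in $d$ variables, on which $z$ acts by composition with $\varphi_E(z)$. Since $A$ is finite free over $\FF_q[z]$,
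\begin{equation}\label{abelian}
\overline M\text{ is a finite free }l[z]\text{-module.}
\end{equation}
The $A$-linear dual $\Lie(E)^*$ consists of the rows $c\in R^d$ with $c\,D\varphi_E(a)=\theta(a)c$ for all $a\in A$. Let $h$ be its rank.

The jet spaces $J^nE(B)=E(W_n(B))$, formed with $\pi$-typical Witt vectors, are $A$-module schemes. They carry $A$-linear Frobenius morphisms $\phi:J^{n+1}E\to J^nE$ lying over $\phi$. Let $i:N^n\to J^nE$ be the kernel of the projection to $E$. The \emph{lateral Frobenius} $\fra:N^{n+1}\to N^n$ of \cite{BS1,PS1} is an $A$-linear morphism lying over $\phi$ such that
\begin{equation}\label{lateral}
\phi\circ i\circ\fra=\phi\circ\phi\circ i.
\end{equation}
This is the Witt vector identity $FVF=FFV$. With $A$ acting on $\hG$ through $\theta$, put
\[
\bX=\varinjlim\Hom_A(J^nE,\hG),\qquad \bX(N^\infty)=\varinjlim\Hom_A(N^n,\hG).
\]
The elements of $\bX$ are the \emph{delta characters} of $E$. From now on $F$ denotes the linearization of the pullback $\phi^*$. Define
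\[
\bXp(E)=\bX/F(\bX_\phi),\qquad \bH(E)=\bX(N^\infty)/i^*F(\bX_\phi),\qquad \Hd=\bH(E)_K.
\]
By \eqref{lateral}, $\fra^*$ acts on $\bH(E)$. Finally, let $\mathfrak v:E\to J^nE$ be the Teichm\"uller section and set
\[
\Upsilon:\bXp(E)\longrightarrow\Lie(E)^*,\qquad \Theta\longmapsto D(\Theta\circ\mathfrak v).
\]
This is the restriction to $\bXp(E)$ of the map from $\bH(E)$ to de Rham cohomology, in the explicit form used in \cite[\S3]{PS2}.

\subsection{Main results}
The following are Theorems 1.3 and 1.4 of \cite{PS2}. Our proofs use nothing from the literature beyond the construction of the objects involved.

\begin{theorem}\label{main1}
For every abelian Anderson module $E$, the map $\Upsilon$ is injective and its cokernel is killed by a power of $\pi$. Hence $\Upsilon_K:\bXp(E)_K\to\Lie(E)^*_K$ is an isomorphism.
\end{theorem}

\begin{theorem}\label{main2}
For every abelian Anderson module $E$, the pair $(\Hd,\fra^*)$ is a $z$-isocrystal: $\Hd$ has finite dimension and the linearization of $\fra^*$ is bijective. If $\phi$ is an automorphism, then $\fra^*$ itself is bijective.
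\end{theorem}

In \cite{PS2}, $\phi$ is taken to be an automorphism. When it is not, no semilinear operator on a nonzero finite dimensional space is surjective, so one must linearize. We also recover Theorems 1.6 and 1.7 of \cite{PS2}. The Hodge--Pink structure $\fq$ is recalled in Section \ref{HP}.

\begin{theorem}\label{main3}
Let $E$ be a Drinfeld module of rank $r$, and let $m=\dim_K\Hd$ be its splitting number.
\begin{enumerate}
\item The triple $(\Hd,\fq,\fra^*)$ is weakly admissible. It therefore determines a crystalline representation $\mathrm{Gal}(K^{\mathrm{sep}}/K)\to\mathrm{GL}_m(\FF_\hq((z)))$.
\item Suppose that $\fra^*$ is linear, that is, $\phi=\mathrm{id}$. Then its characteristic polynomial divides the Weil polynomial of the special fiber, and the two are equal if $m=r$.
\end{enumerate}
\end{theorem}

Several ingredients below are known, and we reprove them to keep the argument complete. Writing delta characters as Frobenius polynomials in the formal logarithm goes back to Buium \cite{Bu1,Bu2}. The coefficient recursion in Lemma \ref{T}, its use to pass from $z$ to all of $A$, and the finite generation of $\bH(E)$ appear in \cite{PS1}. The proof of Lemma \ref{finite} is modelled on the description of de Rham cohomology by quasi-logarithms and biderivations \cite{Ka,Ge}. Corollary \ref{generate} is the analogue of a theorem of Pandit \cite{Pa}, and the character used for Theorem \ref{main3}(2) is the one constructed in \cite{PS2}. What we add is Lemma \ref{key} and the deduction of the theorems from it.

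\section{Arithmetic jet spaces and their formal characters}

\subsection{Explicit coordinates}
Let $x$ be the column of coordinates on $E$, and let $x=x^{(0)},x',\dots,x^{(n)}$ be the Buium--Joyal coordinates on $J^nE$ (see \cite[\S4]{BS1}). They identify $J^nE$ with $\hG^{d(n+1)}$ as an $\FF_q$-module scheme. In these coordinates $N^n$ is the locus $x=0$, the section $\mathfrak v$ is $x\mapsto(x,0,\dots,0)$, and
\begin{equation}\label{frob}
\phi^*x^{(j)}=(x^{(j)})^{\hq}+\pi x^{(j+1)}.
\end{equation}
Here and below, powers of columns are taken entrywise.

Let $\cF$ be the $K$-vector space of finite sums
\[
f=f_0(x)+f_1(x')+f_2(x'')+\cdots,
\]
where each $f_j(y)$ is a formal series $\sum_{n\ge0}b_ny^{q^n}$ with rows $b_n\in K^d$. Call a series \emph{restricted} if its coefficients lie in $R$ and tend to $0$. The restricted series form an $R$-submodule $\cM\subset\cF$, which is the module of $\FF_q$-linear morphisms from the jet spaces to $\hG$.

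Each $a\in A$ acts on $\cF$ by a $K$-linear substitution $a^*$. The operator $\phi^*$ acts by applying $\phi$ to the coefficients, written $f\mapsto f^\phi$, and then substituting \eqref{frob}. These operators commute and preserve $\cM$. We regard $i^*f=f-f_0(x)$ as an element of $\cF$. The space of \emph{formal characters} is
\[
\cP=\{f\in\cF: a^*f=\theta(a)f\text{ for all }a\in A\}.
\]
It is stable under $\phi^*$, and $\bX=\cP\cap\cM$. For any $f\in\cF$ let $\Upsilon(f)$ be the linear coefficient of $f_0$. On $\bX$ this agrees with the earlier definition.

No nonzero delta character depends on $x$ alone. Indeed, after division by a power of $\pi$, it would reduce to a nonzero element of $\overline M$ killed by $z$, contrary to \eqref{abelian}. So $\bXp(E)$ is unchanged if one also divides by $\Hom_A(E,\hG)$, as is done in \cite[\S2]{PS2}.

\subsection{The operator $z^*-\pi$}
Let $\cG\subset\cF$ be the space of series in $x$ alone with no linear term, and put $\cG^\circ=\cG\cap\cM$. Both are stable under $T=z^*-\pi$.

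\begin{lemma}\label{T}
\begin{enumerate}
\item The operator $T$ is bijective on $\cG$. If $g\in\cG$ and $Tg\in\cG^\circ$, then $g(\pi x)\in\cM_K$.
\item The $R$-module $\cG^\circ/T\cG^\circ$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\varphi_E(z)(x)=\sum_{k\ge0}A_kx^{q^k}$ and $g=\sum_{n\ge1}b_nx^{q^n}$. The coefficient of $x^{q^n}$ in $Tg$ is
\[
b_n\bigl(A_0^{[q^n]}-\pi\bigr)+\sum_{1\le k<n}b_kA_{n-k}^{[q^k]},
\]
where brackets denote entrywise powers. The matrix $A_0^{[q^n]}-\pi$ is the sum of the scalar $\pi^{q^n}-\pi$, which has valuation $1$, and a nilpotent matrix over $R$. So it has an inverse with entries in $\pi^{-d}R$, and we can solve uniquely for $b_1,b_2,\dots$ in turn. If $Tg\in\cG^\circ$, induction gives $v(b_n)\ge-nd$. The coefficients of $g(\pi x)$ then have valuation at least $q^n-nd$, which tends to infinity.

(2) The quotient $\cG^\circ/\pi\cG^\circ$ is an $l[z]$-submodule of $\overline M$, and $T$ acts on it as $z$. By \eqref{abelian} it has finitely many generators. Lifting them to $g_1,\dots,g_s$ gives $\cG^\circ=\sum Rg_k+T\cG^\circ+\pi\cG^\circ$. As $R$ and $\cG^\circ$ are $\pi$-adically complete, iteration gives $\cG^\circ=\sum Rg_k+T\cG^\circ$.
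\end{proof}

\subsection{Formal characters of the jet spaces and of their kernels}
Fix a basis $c_1,\dots,c_h$ of $\Lie(E)^*$. Put $\cP_+=F(\cP_\phi)$, the $K$-span of $\phi^*\cP$.

\begin{proposition}\label{formal}
\begin{enumerate}
\item For each $c\in\Lie(E)^*$ there is a unique formal character $\ell_c\in cx+\cG$. It satisfies $\ell_c(\pi x)\in\cM_K$.
\item The series $(\phi^*)^j\ell_{c_k}$, for $j\ge0$ and $1\le k\le h$, form a basis of $\cP$. The map $\Upsilon$ induces an isomorphism $\cP/\cP_+\simeq\Lie(E)^*_K$.
\item The map $i^*$ induces an isomorphism $\cP_+\simeq\bX(N^\infty)_K$, which carries $\phi^*$ to $\fra^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $T(cx)\in\cG^\circ$. By Lemma \ref{T}(1), exactly one $\ell_c\in cx+\cG$ is killed by $T$, and $\ell_c(\pi x)\in\cM_K$. For $a\in A$, the series $a^*\ell_c-\theta(a)\ell_c$ lies in $\cG$ and is killed by $T$, so it vanishes.

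(2) Let $E_j$ be the base change of $E$ along $\phi^j$. Consider the series $g(y)=\sum b_ny^{q^n}$ over $K$ satisfying
\begin{equation}\label{twist}
g\circ\varphi_{E_j}(a)=\theta(a)g\qquad\text{for all }a\in A.
\end{equation}
By Lemma \ref{T}(1) for $E_j$, such a series is determined by its linear coefficient, which lies in $\Lie(E_j)^*_K$. This space has basis $\phi^j(c_1),\dots,\phi^j(c_h)$, since solving linear equations commutes with field extension. So the series $\ell_{c_k}^{\phi^j}$ form a basis of the solutions of \eqref{twist}.

Now pass to the ghost coordinates $w_j=(\phi^*)^jx$. Induction from \eqref{frob} gives, for $j\geq1$,
\[
w_j=x^{\hq^j}+\pi y_j,\qquad y_j=\pi^{j-1}x^{(j)}+(\text{$\FF_q$-linear polynomials over $R$ in }x',\dots,x^{(j-1)}).
\]
This change of variables is triangular and invertible over $K$. Hence each $f\in\cF$ is uniquely a finite sum $\sum_{j\ge0}g_j(w_j)$. Since $a^*w_j=\varphi_{E_j}(a)(w_j)$, the series $f$ lies in $\cP$ if and only if each $g_j$ satisfies \eqref{twist}. So the series $\ell_{c_k}^{\phi^j}(w_j)=(\phi^*)^j\ell_{c_k}$ form a basis of $\cP$. Those with $j\ge1$ span $\cP_+$ and are killed by $\Upsilon$, while $\Upsilon(\ell_{c_k})=c_k$.

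(3) Apply the same argument to the kernels $N^n$, with coordinates $i^*w_j=\pi y_j$ for $j\ge1$. It shows that the $A$-linear formal series on the kernels have the basis
\[
i^*(\phi^*)^j\ell_{c_k}=\ell_{c_k}^{\phi^j}(\pi y_j),\qquad j\ge1,\ 1\le k\le h.
\]
By (1) these series lie in $\cM_K$, so they form a basis of $\bX(N^\infty)_K$. Finally, \eqref{lateral} is an identity of substitutions, so $\fra^*i^*\phi^*=i^*\phi^*\phi^*$ on all of $\cF$. By semilinearity, $\fra^*i^*=i^*\phi^*$ on $\cP_+$.
\end{proof}

\section{The map $\Upsilon$}

We study the operator $\phi^*$ on the $R$-module
\[
Q=\cP/\bX\ \subset\ \cF/\cM.
\]
The next lemma is the key step.

\begin{lemma}\label{key}
If $f\in\cF$ and $\phi^*f$ is restricted, then $f$ is restricted. Moreover, $F:Q_\phi\to Q$ is injective.
\end{lemma}

\begin{proof}
By \eqref{frob} and additivity, the components of $\phi^*f$ are
\[
(\phi^*f)_j(y)=f_j^\phi(y^{\hq})+f_{j-1}^\phi(\pi y),\qquad f_{-1}=0.
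\]
If $f_{j-1}$ is restricted, it follows that $f_j^\phi(y^\hq)$ is restricted. Then so is $f_j$, since $\phi$ preserves $v$. The first assertion follows by induction on $j$. If $\phi$ is an automorphism, it implies the second.

For imperfect $l$ we argue as follows. By flatness of $\phi$, it suffices to show that $F$ is injective on $(\cF/\cM)_\phi$. Let $\xi=\sum u_k\otimes g_k\in\cF_\phi$ with $F\xi\in\cM$. The $\phi(K)$-span $U\subset K$ of the $u_k$ is a finite dimensional normed space over the complete field $\phi(K)$. Its unit ball $U\cap R$ is therefore a $\phi(R)$-lattice. After rewriting $\xi$, we may assume that the $u_k$ form a basis of this lattice, so that
\[
v\Bigl(\sum u_kb_k\Bigr)=\min_k v(b_k)\qquad\text{for }b_k\in\phi(K).
\]
The coefficients of each $\phi^*g_k$ lie in $\phi(K)$, and $\sum u_k\phi^*g_k$ is restricted. Hence each $\phi^*g_k$ is restricted. By the first assertion so is each $g_k$, and $\xi\in\cM_\phi$.
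\end{proof}

Put $\Lambda=\{f\in\cP_+:i^*f\in\cM\}$. By Proposition \ref{formal}(3), $\Lambda$ spans $\cP_+$ over $K$, and $i^*$ identifies $\Lambda$ with $\bX(N^\infty)$. Note that $\Lambda\cap\bX=\cP_+\cap\bX$.

\begin{lemma}\label{finite}
The $R$-module $\Lambda/(\cP_+\cap\bX)$ is finitely generated, and $Q_K$ has finite dimension.
\end{lemma}

\begin{proof}
Let $f=f_0+i^*f\in\Lambda$. Then $f_0\in\cG$, and $Tf=0$ gives $Tf_0=-T(i^*f)\in\cG\cap\cM=\cG^\circ$. We obtain a linear map
\[
\Lambda\longrightarrow\cG^\circ/T\cG^\circ,\qquad f\longmapsto Tf_0.
\]
Since $T$ is injective on $\cG$, the element $f$ is in the kernel exactly when $f_0$ is restricted, that is, when $f\in\bX$. Lemma \ref{T}(2) now gives the first assertion. The second follows because $\Lambda$ spans $\cP_+$, which has codimension $h$ in $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply the snake lemma to $F$ on the sequence $0\to\bX\to\cP\to Q\to0$. By Lemma \ref{key} and Proposition \ref{formal}(2), we get an exact sequence
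\[
0\longrightarrow\bXp(E)\xrightarrow{\ \Upsilon\ }\Lie(E)^*_K\longrightarrow Q/F(Q_\phi)\longrightarrow0.
\]
In particular $\Upsilon$ is injective. By Lemmas \ref{key} and \ref{finite},
\begin{equation}\label{bij}
F:(Q_K)_\phi\longrightarrow Q_K
\end{equation}
is an injective map between vector spaces of the same finite dimension, so it is bijective. Tensoring the exact sequence with $K$ shows that $\Upsilon_K$ is an isomorphism. As $\Lie(E)^*$ is finitely generated, a power of $\pi$ kills $\Lie(E)^*/\Upsilon(\bXp(E))$.
\end{proof}

\section{The $z$-isocrystal $\Hd$}

\subsection{Non-degeneracy}
It remains to recognize $Q_K$ as $\Hd$.

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{main1} says that $\cP_+\cap\bX=F(\bX_\phi)$ and $\cP_++\bX_K=\cP$. So the inverse of $i^*:\Lambda\to\bX(N^\infty)$ induces isomorphisms
\begin{equation}\label{model}
\bH(E)\simeq\Lambda/(\cP_+\cap\bX),\qquad \Hd\simeq\cP_+/(\cP_+\cap\bX_K)\simeq Q_K.
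\end{equation}
They carry $\fra^*$ to $\phi^*$ by Proposition \ref{formal}(3). The theorem follows from Lemma \ref{finite} and the bijectivity of \eqref{bij}.
\end{proof}

\begin{corollary}\label{generate}
\begin{enumerate}
\item The image $L$ of $i^*:\bXp(E)_K\to\Hd$ has dimension $h$, and lies in no proper $\fra^*$-stable subspace.
\item For every $\fra^*$-stable subspace $H'\subset\Hd$, we have $v(\det\fra^*|_{H'})\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $\Theta\in\bX$, the element $\Theta-\ell_{\Upsilon(\Theta)}$ of $\cP_+$ restricts to $i^*\Theta$. So \eqref{model} sends $i^*\Theta$ to the class of $-\ell_{\Upsilon(\Theta)}$, and $L$ is spanned by the classes of $\ell_{c_1},\dots,\ell_{c_h}$. These classes are independent, because no nonzero delta character depends on $x$ alone. Their images under the powers of $\phi^*$ span $Q_K$ by Proposition \ref{formal}(2).

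(2) By \eqref{model} and Lemma \ref{finite}, the image of $\bH(E)$ in $\Hd$ is a lattice stable under $\fra^*$. It meets $H'$ in a stable lattice, and in a basis of the latter the matrix of $\fra^*$ is integral.
\end{proof}

\subsection{The Hodge--Pink structure}\label{HP}
For Hodge--Pink structures we follow \cite{PS2} and take $R=l[[z]]$, with $\phi$ acting by Frobenius on the coefficients. Map $l((z))$ to $K[[z-\pi]]$ by $z\mapsto\pi+(z-\pi)$. For a subspace $H'\subset\Hd$ put $\fp_{H'}=H'_\phi\otimes_{l((z))}K[[z-\pi]]$. Let $e=\ord_z\det\fra^*$, and choose a complement $L'$ of $L$. The Hodge--Pink structure of \cite{PS2} is the lattice
\begin{equation}\label{lattice}
\fq=(z-\pi)^{-e}\fp_L\oplus\fp_{L'}.
\end{equation}
By Corollary \ref{generate}(2) we have $e\ge0$. Thus $\fq=(z-\pi)^{-e}\fp_L+\fp_{\Hd}$, which does not depend on $L'$.

\section{Drinfeld modules: weak admissibility and the Weil polynomial}

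For an $\fra^*$-stable subspace $H'$ put $\fq_{H'}=\fq\cap\fp_{H'}[(z-\pi)^{-1}]$. Its Newton number is $t_N(H')=\ord_z\det\fra^*|_{H'}$. Its Hodge number $t_H(H')$ is the sum, with multiplicities, of the jumps of the filtration defined by $\fq_{H'}$. Since $\fq_{H'}\supset\fp_{H'}$, elementary divisors give $t_H(H')=\dim_K\fq_{H'}/\fp_{H'}$. \emph{Weak admissibility} means that $t_H(H')\le t_N(H')$ for all such $H'$, with equality for $H'=\Hd$.

\begin{proof}[Proof of Theorem \ref{main3}]
Here $d=h=1$, so $L$ is a line.

(1) By \eqref{lattice}, $t_H(\Hd)=e=t_N(\Hd)$. Let $H'$ be a proper stable subspace. By Corollary \ref{generate}(1) it does not contain $L$, so we may choose $L'\supset H'$. Then $\fq_{H'}=\fp_{H'}$, and $t_H(H')=0\le t_N(H')$ by Corollary \ref{generate}(2). This proves weak admissibility.

The Galois representation is obtained as in \cite{PS2}. Over a complete discretely valued field, every weakly admissible $z$-isocrystal with Hodge--Pink structure comes from a local shtuka of the same rank over the valuation ring \cite[Theorem 2.5.3]{Ha}; see also \cite{GL}. One takes the rational Tate module of this shtuka.

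(2) Here $l=\FF_\hq$. The Weil polynomial $P(t)=\sum a_jt^j\in A[t]$ is monic of degree $r$ and kills the endomorphism $x\mapsto x^\hq$ of the special fiber. Since $w_j\equiv x^{\hq^j}\bmod\pi$, we have $\sum_j\varphi_E(a_j)(w_j)=\pi g$ for some $g\in\cM$. With $\ell=\ell_{c_1}$, Proposition \ref{formal}(1) gives
\[
P(\phi^*)\ell=\sum_j\theta(a_j)\ell(w_j)=\ell(\pi g)\in\cM_K.
\]
So $P(\phi^*)$ kills the class of $\ell$, which is a cyclic vector of $Q_K\simeq\Hd$. Hence the characteristic polynomial of $\fra^*$ divides $P$. If $m=r$, both are monic of degree $r$, so they are equal.
\end{proof}

\begin{thebibliography}{GPS}

\bibitem[BS1]{BS1} J.~Borger and A.~Saha, \emph{Differential characters of Drinfeld modules and de Rham cohomology}, Algebra Number Theory \textbf{13} (2019), 797--837.

\bibitem[BS2]{BS2} J.~Borger and A.~Saha, \emph{Isocrystals associated to arithmetic jet spaces of abelian schemes}, Adv. Math. \textbf{351} (2019), 388--428.

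\bibitem[Bu1]{Bu1} A.~Buium, \emph{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. \textbf{122} (1995), 309--340.

\bibitem[Bu2]{Bu2} A.~Buium, \emph{Differential characters and characteristic polynomial of Frobenius}, J. Reine Angew. Math. \textbf{485} (1997), 209--219.

\bibitem[Ge]{Ge} E.-U.~Gekeler, \emph{On the de Rham isomorphism for Drinfeld modules}, J. Reine Angew. Math. \textbf{401} (1989), 188--208.

\bibitem[GL]{GL} A.~Genestier and V.~Lafforgue, \emph{Th\'eorie de Fontaine en \'egales caract\'eristiques}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 263--360.

\bibitem[GPS]{GPS} L.~Gurney, S.~Pandit and A.~Saha, \emph{Delta characters and filtered isocrystals}, arXiv:2609.28365.

\bibitem[Ha]{Ha} U.~Hartl, \emph{Period spaces for Hodge structures in equal characteristic}, Ann. of Math. (2) \textbf{173} (2011), 1241--1358.

\bibitem[Ka]{Ka} N.~Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981, 165--246.

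\bibitem[MS]{MS} R.~K.~Mishra and A.~Saha, \emph{Delta characters and ranks of minimal subisocrystals of abelian schemes}, arXiv:2610.33948.

\bibitem[Pa]{Pa} S.~Pandit, \emph{Delta characters and crystalline cohomology of abelian schemes}, arXiv:2605.00713.

\bibitem[PS1]{PS1} S.~Pandit and A.~Saha, \emph{Delta theory of Anderson modules I: Differential characters}, arXiv:2212.02137.

\bibitem[PS2]{PS2} S.~Pandit and A.~Saha, \emph{Delta theory of Anderson modules II: Hodge--Pink structure}, arXiv:2608.27375.

\end{thebibliography}

\end{document}
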